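# One-Dimensional Kronig-Penney Model with Positional Disorder: Localization Length beyond Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider waves crossing identical barriers with random spacings, without assuming that the disorder is weak. The mean of $-\ln T_N$, where $T_N$ is the transmittance, extends to a positive harmonic function of the parameters of the disorder. For Gaussian spacings this gives closed-form upper and lower bounds on the localization length at every disorder strength. The known weak-disorder formula turns out to be a rigorous bound. For any symmetric unimodal distribution it remains a bound up to the optimal factor $12/\pi^2$. We also prove that Markovian or Gaussian correlations change the localization length, and $\langle\ln T_N\rangle$ for any finite sample, by at most the factor $(1+\rho)/(1-\rho)$, where $\rho$ measures the strength of the correlations. This factor is optimal.

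## I. Introduction

Fabricated layered structures are periodic only on average, and errors in the positions of the layers localize waves inside the pass bands. For the Kronig-Penney model with such errors, Luna-Acosta et al. [1] derived the localization length $L_{loc}$ to second order in the disorder (see also Ref. [2]) and compared it with microwave data for 26 barriers. The agreement was good for weak disorder and deteriorated for the stronger disorders used in the same experiment.

Most later analytical work also relies on a small parameter. The second-order theory has been extended to correlated disorder [3,4] and to the band center and band edges [5]. An expansion in the reflection strength of one barrier covers any phase disorder [6], and the coherent potential approximation has been applied to the model [7]. For completely random phases the answer is exact and classical [8]. Among rigorous results, global upper bounds on the Lyapunov exponent are known for random barrier strengths [9]. Recently Pastur and Shamis [10] treated bounded Markov potentials with maximal correlation $\rho<1$. They proved that the Lyapunov exponent is at least $(1-\rho^2)c_I$ on an energy interval $I$, for some $c_I>0$.

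In this paper neither the disorder nor the barriers are assumed weak. For independent spacings we replace the formula of Ref. [1] by the two-sided estimate (4.10)–(4.11). For correlated disorder we prove the inequality (5.4), which compares the correlated array with the independent one at each frequency and each length. To our knowledge, no such non-perturbative comparison was available.

Several ingredients are borrowed. The function $\ln\cosh$ of the hyperbolic distance is known to be a squared Hilbert distance [11]. Averaging transfer matrices in infinite-dimensional representations is the method of Ref. [12], and Ref. [10] also represents the Lyapunov exponent through the Markov operator. Complex transition probabilities have been used to prove analyticity of Lyapunov exponents [13], and bounds from Stieltjes representations are standard for composites [14]. Our step is to show that positivity survives the continuation to complex disorder, so that Harnack's inequality applies.

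Sect. II fixes the model. In Sect. III we obtain an exact expression for finite samples and prove the positivity. Sect. IV treats the localization length for independent spacings, and Sect. V treats correlated disorder. Sect. VI is a summary.

## II. Model

We use the array of Ref. [1]. Its $n$th cell consists of an air layer of length $d_a+\sigma\eta(n)$ and a dielectric layer of fixed length $d_b$. The sequence $\eta(n)$ is stationary, with zero mean and unit variance, and the mean period is $d=d_a+d_b$. The wave numbers $k_a$, $k_b$ in the two layers are real and positive, so absorption is neglected. The transfer matrix of a cell is

$$\hat Q(n)=\hat Q^{(0)}\,\mathrm{diag}\,(e^{i\varphi_n},e^{-i\varphi_n}),\qquad \varphi_n=k_a\sigma\eta(n),\tag{2.1}$$

$$\hat Q^{(0)}=\begin{pmatrix}u&v^*\\ v&u^*\end{pmatrix},\qquad |u|^2-|v|^2=1 .\tag{2.2}$$

Here

$$u=[\cos k_bd_b+i\alpha_+\sin k_bd_b]e^{ik_ad_a},\qquad v=i\alpha_-\sin (k_bd_b)\,e^{ik_ad_a},$$

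with $2\alpha_\pm=k_a/k_b\pm k_b/k_a$. Only the phases $\varphi_n$ enter, so unbounded distributions of $\eta$ are admissible. We take $v\ne0$, since otherwise every sample is transparent.

The Bloch number is defined by $\cos\kappa d=\mathrm{Re}\,u$, and the pass bands are the frequencies with $|\mathrm{Re}\,u|<1$. We write

$$s=(k_a\sigma)^2,\qquad R=|v/u|^2,\qquad \theta=2\arg u,\qquad \lambda_r=-\ln(1-R).\tag{2.3}$$

Thus $R$ is the reflectance of one barrier, and $\cos\theta=2(1-R)\cos^2\kappa d-1$.

The transmittance of $N$ cells is $T_N=|Q^N_{11}|^{-2}$, where $\hat Q^N=\hat Q(N)\cdots\hat Q(1)$. The quantities of interest are

$$\Lambda_N=-\langle\ln T_N\rangle,\qquad \lambda=\lim_{N\to\infty}\frac{\Lambda_N}{N}=\frac{2d}{L_{loc}} .\tag{2.4}$$

The limit exists by subadditivity, because $|Q^N_{11}|\le\|\hat Q^N\|\le2|Q^N_{11}|$. For completely random phases $\lambda=\lambda_r$ [8]. The weak-disorder result of Ref. [1] is $\lambda\approx\lambda_w$, with

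$$\lambda_w=s\,\frac{|v|^2}{\sin^2\kappa d}.\tag{2.5}$$

## III. Disordered Array

Let $\mathcal D$ be the Dirichlet space. It consists of functions $f=\sum_{m\ge1}f_mz^m$ analytic in $|z|<1$, taken modulo constants, with

$$(f,g)=\sum_{m\ge1}m f_m^*g_m,\qquad \|f\|^2=\frac1\pi\int_{|z|<1}|f'|^2\,d^2z .$$

To any matrix $Q$ of the form (2.2) we assign

$$\phi_Q(z)=\frac{uz+v^*}{vz+u^*},\qquad U_Qf=f\circ\phi_Q,\qquad b_Q=\ln\Big(1+\frac{v}{u^*}z\Big).\tag{3.1}$$

The map $\phi_Q$ is a conformal automorphism of the disk, so $U_Q$ is unitary. The denominator of $\phi_{QQ'}$ is that of $\phi_Q$, evaluated at $\phi_{Q'}(z)$, times that of $\phi_{Q'}$. Therefore

$$U_{QQ'}=U_{Q'}U_Q,\qquad b_{QQ'}=U_{Q'}b_Q+b_{Q'} .\tag{3.2}$$

Also $\|b_Q\|^2=\sum_m|v/u|^{2m}/m=\ln|u|^2$.

Let $U_n$, $b_n$ correspond to $\hat Q(n)$. Iteration of Eq. (3.2) gives $b_{Q^N}=\sum_nU_1\cdots U_{n-1}b_n$. Hence, for every sample,

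$$-\ln T_N=\sum_{n=1}^N\|b_n\|^2+2\,\mathrm{Re}\sum_{j<k}(b_j,U_j\cdots U_{k-1}b_k).\tag{3.3}$$

In all cases below, the average of this expression is the real part of

$$F_N(\beta,\mathcal K)=N\|\beta\|^2+2\sum_{l=1}^{N-1}(N-l)(\beta,\mathcal K^l\beta),\tag{3.4}$$

where $\beta$ is a vector in a Hilbert space and $\mathcal K$ is a contraction, $\|\mathcal K\|\le1$.

This real part is nonnegative for *every* contraction, a fact familiar from dilation theory [15]. To check it, put $y_1=\beta$ and $y_{j+1}=\beta+\mathcal Ky_j$. Summing the identities $\|y_{j+1}\|^2-\|\mathcal Ky_j\|^2=\|\beta\|^2+2\,\mathrm{Re}(\beta,\mathcal Ky_j)$, we get

$$\mathrm{Re}\,F_N=\|y_N\|^2+\sum_{j<N}\big(\|y_j\|^2-\|\mathcal Ky_j\|^2\big)\ge0 .\tag{3.5}$$

Now let $\mathcal K_w$ be contractions that depend analytically on $w$ for $|w|<1$. Then $H(w)=\mathrm{Re}\,F_N(\beta,\mathcal K_w)$ is nonnegative and harmonic, and Harnack's inequality gives

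$$\frac{1-|w|}{1+|w|}\,H(0)\le H(w)\le\frac{1+|w|}{1-|w|}\,H(0).\tag{3.6}$$

The operators at complex $w$ need not correspond to any probability distribution.

We return to the matrices (2.1). Let $U$, $b$, $\phi$ correspond to $\hat Q^{(0)}$, and define $D_nz^m=e^{2im\varphi_n}z^m$. By Eq. (3.2), $U_n=D_nU$ and $b_n=D_nb$. Thus $\|b_n\|^2=\lambda_r$ and

$$(b_j,U_j\cdots U_{k-1}b_k)=(b,UD_{j+1}\cdots UD_k\,b).\tag{3.7}$$

For the rest of this section and in Sect. IV, the $\eta(n)$ are independent and have a probability density. Each $D_n$ can then be averaged separately:

$$\Lambda_N=\mathrm{Re}\,F_N(b,U\hat\chi),\qquad \hat\chi z^m=\chi_mz^m,\qquad \chi_m=\langle e^{2im\varphi_n}\rangle .\tag{3.8}$$

The norm of $\mathcal K=U\hat\chi$ is $q=\sup_m|\chi_m|<1$. Set $y=(1-\mathcal K)^{-1}b$ and $\tilde y=(1-\mathcal K^\dagger)^{-1}b$. Summing the series in Eq. (3.4), we find

$$\Lambda_N=N\lambda-2\,\mathrm{Re}\,(\tilde y,\mathcal K(1-\mathcal K^N)y),$$

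$$\lambda=\mathrm{Re}\Big(b,\frac{1+\mathcal K}{1-\mathcal K}\,b\Big)=\|y\|^2-\|\hat\chi y\|^2=\|\tilde y\|^2-\|\mathcal K^\dagger\tilde y\|^2.\tag{3.9}$$

Both $\|y\|^2$ and $\|\tilde y\|^2$ are therefore at most $\lambda/(1-q^2)$. Consequently,

$$\left|\frac{\langle\ln T_N\rangle}{-2Nd/L_{loc}}-1\right|\le\frac{2q\,(1+q^N)}{N(1-q^2)} .\tag{3.10}$$

This bounds the error of the relation $\langle\ln T_N\rangle=-2Nd/L_{loc}$, which Ref. [1] applied to short samples. The bound involves neither $R$ nor $L_{loc}$. For Gaussian disorder $q=e^{-2s}$, so $Ns\gg1$ suffices even when the sample is much shorter than $L_{loc}$. For the uniform distribution of Ref. [1] with $2\sqrt3k_a\sigma\ge\pi$, one has $q<1/4$, and the error at $N=26$ is below $2.1\%$.

Eq. (3.6) also compares different distributions. For a symmetric distribution $\chi_m$ is real, and we define

$$t_m=\frac{1-\chi_m}{1+\chi_m}>0.$$

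Suppose that a second symmetric distribution satisfies $\gamma^{-1}\le t'_m/t_m\le\gamma$ for all $m$. Choose $c_m\in[-1,1]$ so that

$$t_m(w)=t_m\frac{1+c_mw}{1-c_mw}$$

equals $t'_m$ at $w=(\gamma-1)/(\gamma+1)$. Since $\mathrm{Re}\,t_m(w)>0$, the corresponding $\chi_m(w)$ have modulus below one. Eq. (3.6) then yields $\gamma^{-1}\le\Lambda'_N/\Lambda_N\le\gamma$.

We apply this to the uniform and Gaussian distributions of equal variance. With $x=2\sqrt3\,mk_a\sigma$, they have $\chi_m^{U}=\sin x/x$ and $t_m^{G}=\tanh(x^2/12)$. We use Redheffer's inequality [16], valid for all real $x$:

$$\frac{\sin x}{x}\ge\frac{\pi^2-x^2}{\pi^2+x^2}.\tag{3.11}$$

Together with $\sin x/x>-1/4$, it gives $t^U_m\le\min(x^2/\pi^2,\,5/3)$. The ratio of this minimum to $t_m^G$ is largest at $x^2=5\pi^2/3$, where it equals $(5/3)\coth(5\pi^2/36)<2$.

In the other direction, Euler's product for the sine shows that $\sin x/x\le e^{-x^2/6}$ for $x\le\pi$. The same holds by sign for $\pi\le x\le2\pi$, so $t_m^U\ge t_m^G$ in these ranges. For larger $x$ we have $t^U_m\ge(2\pi-1)/(2\pi+1)>1/2$. Thus, for all $N$, $\sigma$ and frequencies,

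$$\tfrac12\,\Lambda_N^{G}\le\Lambda_N^{U}\le2\,\Lambda_N^{G}.\tag{3.12}$$

## IV. Localization Length

Consider a frequency in a pass band. The map $\phi$ then has a fixed point $z_0$ in the disk. With a suitable sign of $\kappa$,

$$\hat P\hat Q^{(0)}=\mathrm{diag}\,(e^{i\kappa d},e^{-i\kappa d})\,\hat P,\qquad \hat P=\frac1{\sqrt{1-|z_0|^2}}\begin{pmatrix}1&-z_0\\-z_0^*&1\end{pmatrix}.\tag{4.1}$$

Put $h=b_P=\ln(1-z_0^*z)$ and $\xi=\phi_P=(z-z_0)/(1-z_0^*z)$. Eqs. (3.2) and (4.1) give

$$b=(1-U)h,\qquad U\xi^j=e^{2ij\kappa d}\xi^j,\qquad \frac{|v|^2}{\sin^2\kappa d}=\frac{4|z_0|^2}{(1-|z_0|^2)^2}=4\sum_{m\ge1}m|z_0|^{2m}.\tag{4.2}$$

Let the distribution be symmetric, and let $\hat t$ be the diagonal operator with entries $t_m$. Define $p=(1+\hat\chi)y/2$, so that $y=p+\hat tp$ and $\hat\chi y=p-\hat tp$. Eq. (3.9) becomes $\lambda=4(p,\hat tp)$.

The equation for $y$ can be written as $y-h=U(\hat\chi y-h)$. Since $U$ is unitary, $\|p-h+\hat tp\|=\|p-h-\hat tp\|$, which means $\mathrm{Re}(p-h,\hat tp)=0$. Hence

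$$\lambda=4(h,\hat th)-4(p-h,\hat t(p-h))\le4\sum_{m\ge1}\frac{t_m}{m}|z_0|^{2m}.\tag{4.3}$$

For Gaussian disorder $t_m=\tanh(m^2s)\le m^2s$.

A symmetric unimodal distribution is a mixture of centered uniform ones, with variances $\ell^2$ such that $\langle\ell^2\rangle=1$. Put $X=12m^2s\,\ell^2/\pi^2$. Eq. (3.11) and convexity give

$$\chi_m\ge\Big\langle\frac{1-X}{1+X}\Big\rangle\ge\frac{1-\langle X\rangle}{1+\langle X\rangle},$$

so that $t_m\le12m^2s/\pi^2$. Inserting these estimates in Eq. (4.3) and using Eq. (4.2), we obtain, for any $\sigma$ and throughout the pass bands,

$$\lambda\le\lambda_w\quad\text{(Gaussian)},\qquad \lambda\le\frac{12}{\pi^2}\lambda_w\quad\text{(symmetric unimodal)}.\tag{4.4}$$

The constant $12/\pi^2$ is optimal. The uniform distribution with $s=\pi^2/12$ has all $\chi_m=0$, so $\lambda=\ln(1+|v|^2)$. At $\kappa d=\pi/2$ the ratio $\lambda/\lambda_w$ then tends to $12/\pi^2$ as $v\to0$.

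From now on in this section the disorder is Gaussian. We first verify that the first bound in Eq. (4.4) is attained as $s\to0$, provided $\cos\kappa d\neq0$. By Eq. (4.2),

$$(1-\mathcal K)(y-h)=-U(1-\hat\chi)h=-2sU(z\partial_z)^2h+O(s^2),$$

with the error measured in norm. The function $(z\partial_z)^2h=-z_0^*z/(1-z_0^*z)^2$ is a quadratic polynomial in $\xi$, because $(1-z_0^*z)^{-1}=(1+z_0^*\xi)/(1-|z_0|^2)$. Neither $e^{2i\kappa d}$ nor $e^{4i\kappa d}$ equals one. So there is a quadratic polynomial $g$ in $\xi$ with $(1-U)g=-2U(z\partial_z)^2h$.

It follows that $(1-\mathcal K)(y-h-sg)=O(s^2)$. Since $\|(1-\mathcal K)^{-1}\|=O(1/s)$, both $y-h$ and $p-h$ are $O(s)$. As $\|\hat t\|\le1$, Eq. (4.3) yields

$$\lambda=\lambda_w+O(s^2).\tag{4.5}$$

Next we consider an arbitrary frequency, in a band or in a gap. We have $\chi_m=q^{m^2}$ with $q=e^{-2s}$. For complex $|q|<1$ the operator $\mathcal K=U\hat\chi$ has norm $|q|$. The function

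$$f(q)=\Big(b,\frac{1+\mathcal K}{1-\mathcal K}\,b\Big)$$

is therefore analytic, and its real part $\|y\|^2-\|\mathcal Ky\|^2$ is nonnegative. By the Herglotz theorem, $\mathrm{Re}f$ is the Poisson integral of a positive measure on the circle. At $q=e^{-2s}$ the Poisson kernel equals $\sinh2s/(\cosh2s-\cos\omega)$. In the variable $x=\sin^2(\omega/2)$ we get

$$\lambda=\frac{\sinh2s}{2}\,I(\sinh^2s),\qquad I(Y)=\int_0^1\frac{d\mu(x)}{x+Y},\tag{4.6}$$

where the positive measure $\mu$ does not depend on $\sigma$. In particular, $\lambda/\tanh s=\int(1+Y)(x+Y)^{-1}d\mu$ is nonincreasing in $\sigma$, and so is $\lambda/\sigma^2$.

Two moments of $\mu$ follow from the Taylor expansion of $f$. With $r=v/u^*$,

$$f=\lambda_r+2q\,(b,r\phi)+O(q^2).$$

For any $g\in\mathcal D$, the definition of the scalar product gives $(b,g)=g(0)-g(-r^*)$. Since $\phi(0)=v^*/u^*$ and $\phi(-r^*)=0$, we have $(b,r\phi)=Re^{i\theta}$. The Poisson kernel expands as $1+2q(1-2x)+O(q^2)$. Thus

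$$\int d\mu=\lambda_r,\qquad \int x\,d\mu=\tfrac12(\lambda_r-R\cos\theta).\tag{4.7}$$

Now define

$$A=\frac1{I(Y)}-\frac Y{\lambda_r}.\tag{4.8}$$

By the Cauchy-Schwarz inequality,

$$\frac{dA}{dY}=\frac1{I^2}\int\frac{d\mu}{(x+Y)^2}-\frac1{\lambda_r}\ge0 .\tag{4.9}$$

So $A$ lies between its limits at $Y\to0$ and $Y\to\infty$. The second limit is $\lambda_r^{-2}\int x\,d\mu$. The first is $\lim_{s\to0}s/\lambda\ge0$, and in a pass band it is at least $\sin^2\kappa d/|v|^2$ by Eq. (4.4).

We arrive at the following result. For independent Gaussian spacings, at any disorder strength and any frequency,

$$\boxed{\;\frac{L_{loc}}{2d}=\frac{\tanh s}{\lambda_r}+\frac{2A}{\sinh2s}\;}\tag{4.10}$$

where $A$ is a nondecreasing function of $\sigma$ and

$$\boxed{\;A_-\le A\le A_+,\qquad A_-=\frac{\sin^2\kappa d}{|v|^2},\qquad A_+=\frac{\lambda_r-R\cos\theta}{2\lambda_r^2}.\;}\tag{4.11}$$

Outside the pass bands $A_-$ is to be replaced by zero.

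The value $A_+$ is attained as $\sigma\to\infty$. By Eq. (4.5), the value $A_-$ is attained as $\sigma\to0$ in a pass band away from its center. In that limit Eq. (4.10) reduces to the formula of Ref. [1]. In the opposite limit it reduces to the random-phase formula. Unlike Eq. (2.5), the bounds remain valid at the band center and the band edges, where the anomalies of Ref. [5] occur.

In a pass band the ratio of the two bounds on $L_{loc}$ never exceeds

$$\frac{A_+}{A_-}=\frac{R^2}{\lambda_r^2}\left[1+\frac{R+(\lambda_r-R)/2R}{(1-R)\sin^2\kappa d}\right]=1+\Big(\frac5{4\sin^2\kappa d}-1\Big)R+O(R^2).\tag{4.12}$$

This ratio does not depend on $\sigma$. It tends to one near the resonances $k_bd_b=m\pi$, provided $\sin\kappa d$ stays away from zero. For $R=0.2$ it equals $1.06$ at the band center. By Eq. (3.12), the bounds carry over to uniformly distributed spacings at the cost of a factor of two.

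## V. Correlated Disorder

Here the cell may be random in any way. We take $\hat Q(n)=\hat Q(X_n)$, where $X_n$ is a stationary sequence and $\hat Q(\cdot)$ is any measurable function with values of the form (2.2), such that $\langle\ln|Q_{11}|\rangle<\infty$. This includes disorder in the barriers as well as in the spacings. The superscript "ind" refers to the array of independent cells with the same single-cell distribution.

Let first $X_n$ be a Markov chain with stationary distribution $\mathsf p$ and transition operator $\mathcal M$ on $L^2(\mathsf p)$. In the space $L^2(\mathsf p)\otimes\mathcal D$, define the vector $\beta(X)=b_{Q(X)}$ and the unitary operator $(\mathcal Uf)(X)=U_{Q(X)}f(X)$. In Eq. (3.3) we average successively over $X_k,X_{k-1},\dots,X_j$. The Markov property gives

$$\langle(b_j,U_j\cdots U_{k-1}b_k)\rangle=(\beta,(\mathcal{UM})^{k-j}\beta),\qquad \Lambda_N=\mathrm{Re}\,F_N(\beta,\mathcal{UM}).\tag{5.1}$$

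Let $\Pi$ be the projector onto constants in $L^2(\mathsf p)$. The maximal correlation between neighboring states is

$$\rho=\|\mathcal M-\Pi\|.\tag{5.2}$$

Assume $0<\rho<1$, and put $\mathcal M_w=\Pi+(w/\rho)(\mathcal M-\Pi)$. Since $\mathcal M\Pi=\Pi\mathcal M=\Pi$, this operator is the identity on constants and has norm $|w|$ on their orthogonal complement. So $\mathcal{UM}_w$ is an analytic family of contractions. It describes the independent array at $w=0$ and the given one at $w=\rho$.

The correlations of such a chain decay exponentially. To include long-range correlations, let $X_n$ instead be a stationary Gaussian sequence with zero mean and correlator $C(l)$, $C(0)=1$. For it we define

$$G(\zeta)=\sum_{l\ge0}C(l)\zeta^l,\qquad S=1-\frac1G,\qquad \rho=\sup_{|\zeta|<1}|S(\zeta)|.\tag{5.3}$$

Let $W(\omega)=\sum_{l=-\infty}^{\infty}C(l)e^{il\omega}$ be the power spectrum. If $C(l)$ is absolutely summable and $W>0$ everywhere, then $\mathrm{Re}\,G=(1+W)/2>1/2$ on the unit circle, and hence $\rho<1$.

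Assume again $0<\rho<1$. The function $G_*=(1-S/\rho)^{-1}$ has real Taylor coefficients, with $G_*(0)=1$ and $\mathrm{Re}\,G_*>1/2$. By the Herglotz theorem, these coefficients form the correlator of a stationary sequence. So there are a real Hilbert space $E$, a unit vector $e$ and an orthogonal operator $V$ with $G_*=e\cdot(1-\zeta V)^{-1}e$.

Let $\Pi_e$ be the projector onto $e$. On the complexification of $E$ consider the rank-one perturbations [17]

$$B_w=V\,[1-(1-w)\Pi_e],\qquad \|B_w\|\le1 .$$

For $G_w=e\cdot(1-\zeta B_w)^{-1}e$, the resolvent identity reads $G_w=G_*-(1-w)(G_*-1)G_w$. Its solution is

$$G_w=\frac1{1-wS/\rho}.$$

Thus $G_0=1$ and $G_\rho=G$.

We now use two standard properties of second quantization [18]. Let $\mathsf p$ be the law of Gaussian white noise $Z(a)$, $a\in E$, and let $\Gamma(B)$ act as $B^{\otimes j}$ on the $j$th Wiener chaos of $L^2(\mathsf p)$. First, $\Gamma(B)$ is a contraction for every complex contraction $B$. Second, for real $B$ it is the transition operator of the stationary Markov chain

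$$Z_{n+1}(a)=Z_n(Ba)+Z'_n\big(\sqrt{1-B^TB}\,a\big),$$

where the $Z'_n$ are independent white noises. For this chain $Z_n(e)$ is a Gaussian sequence with correlator $e\cdot B^le$.

Take $\mathcal M_w=\Gamma(B_w)$, and let the cell be $\hat Q(Z_n(e))$. The family $\mathcal M_w$ is bounded and is polynomial in $w$ on each chaos, so it is analytic. For real $w$, Eq. (5.1) applies. Once more, $w=0$ gives the independent array and $w=\rho$ gives the correlated one.

In both cases Eq. (3.6) applies, and we obtain

$$\boxed{\;\frac{1-\rho}{1+\rho}\le\frac{\Lambda_N}{\Lambda_N^{\rm ind}}\le\frac{1+\rho}{1-\rho},\qquad \frac{1-\rho}{1+\rho}\le\frac{L_{loc}^{\rm ind}}{L_{loc}}\le\frac{1+\rho}{1-\rho}.\;}\tag{5.4}$$

The second relation follows from the first as $N\to\infty$. If $\Lambda_N^{\rm ind}$ or $\lambda^{\rm ind}$ vanishes, so does its correlated counterpart. The inequalities hold for all $N$, all frequencies and all strengths of disorder and barriers. Their constants are those of the classical variance bound for sums along a Markov chain, although here the matrices do not commute.

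Let us show that neither constant can be improved, even for the model (2.1) with $N=\infty$. Take Gaussian $\eta(n)$ with $C(l)=\rho^{|l|}$, for which both definitions (5.2) and (5.3) give $\rho$. Its power spectrum is

$$W_\rho(\omega)=\frac{1-\rho^2}{1-2\rho\cos\omega+\rho^2}.$$

The sequence is the sum of a white noise of variance $(1-\rho)/(1+\rho)$ and an independent Gaussian sequence. Averaging over the white noise first shows that the mean of Eq. (3.7) is at most $\lambda_rq_0^{k-j}$ in modulus, with $q_0<1$ independent of $R$. We may therefore let $R\to0$ term by term, at fixed $\theta\ne0$ and $s$.

In this limit $b/\|b\|$ tends to $z$ up to a phase, and $U$ tends strongly to rotation by $\theta$. The variance of $\eta(1)+\dots+\eta(l)$ is $al-c(1-\rho^l)$, with $a=(1+\rho)/(1-\rho)$ and $c=2\rho/(1-\rho)^2$. Hence

$$\begin{aligned}\lim_{R\to0}\frac\lambda R&=\sum_{l=-\infty}^{\infty}\exp\big\{il\theta-2s\,[a|l|-c(1-\rho^{|l|})]\big\}\\&=\frac{2sa}{1-\cos\theta}-2sc\,W_\rho(\theta)+O(s^2)=\frac{2s\,W_\rho(\theta)}{1-\cos\theta}+O(s^2).\end{aligned}\tag{5.5}$$

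The independent array corresponds to $\rho=0$. So $\lambda/\lambda^{\rm ind}$ approaches $W_\rho(\theta)$ as $R\to0$ and then $s\to0$. This equals the lower constant in Eq. (5.4) at $\theta=\pi$, and tends to the upper one as $\theta\to0$.

The constant is especially simple when the Gaussian correlator is positive, summable and log-convex, that is, $C(l)^2\le C(l-1)C(l+1)$ for $l\ge1$. This class includes the power laws $C(l)=(1+|l|)^{-\alpha}$ with $\alpha>1$. By Kaluza's theorem [19], the Taylor coefficients of $S$ are then nonnegative. Hence $\rho=S(1)$, and $(1+\rho)/(1-\rho)=2G(1)-1=W(0)$. For Gaussian spacings, Eqs. (5.4) and (4.4) give

$$\frac{\lambda^{\rm ind}}{W(0)}\le\lambda\le W(0)\,\lambda^{\rm ind},\qquad \lambda\le W(0)\,\lambda_w ,\tag{5.6}$$

the last inequality being for pass bands. Here $\lambda^{\rm ind}$ is given by Eqs. (4.10)–(4.11). The second-order theory [3,4] predicts $\lambda\approx W(2\kappa d)\lambda_w$. Eq. (5.6) shows that the largest enhancement allowed by that theory, $W(0)=\max W$, is not exceeded at any disorder strength.

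Finally, a fixed change of basis brings all real unimodular matrices to the form (2.2). Thus Eq. (5.4) also holds for the Anderson model with a Markov or hidden Markov potential. There it replaces the bound $(1-\rho^2)c_I$ of Ref. [10] by a two-sided comparison at each energy.

Theorem 1(ii) of Ref. [10] states that the Lyapunov exponent has a positive infimum over all energies, for any independent nondegenerate potential with a finite moment of some positive order. By Eq. (5.4), the same is true for unbounded Markov and Gaussian-driven potentials with such a single-site distribution and $\rho<1$.

## VI. Summary

We have expressed the mean log-transmittance of a disordered array through powers of a contraction, and used the fact that the real part of this expression stays positive for complex disorder parameters.

For independent Gaussian spacings, the localization length obeys the closed-form bounds (4.10)–(4.11) at every disorder strength. The formula of Ref. [1] is their weak-disorder limit, and it never overestimates the localization length. For the uniform distribution used in the experiment, and for any other symmetric unimodal one, it overestimates this length by at most the factor $12/\pi^2$. The error made in applying $L_{loc}$ to a finite sample is bounded by Eq. (3.10).

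For correlated disorder, Eq. (5.4) gives the optimal limits on how far correlations of a given strength can change the localization length. It does not resolve the frequency profile of that change. It also says nothing when $\rho=1$, which includes power spectra designed to vanish on an interval. Absorption and frequencies below the cutoff of the air layers are not covered.
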